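# Vortices and Antivortices on a Double Track: An Exact Constitutive Relation at All Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vortices on a circular track in a thin superconducting film, interacting with thermally created antivortices on a concentric track, are mapped onto a gas of hard rods. This gives the constitutive relation and the lower critical field in closed form for every temperature, fugacity and track separation. The neutral system has a single phase transition, of infinite order.

---

In this paper we calculate exactly the relation between the applied field $H$ and the induction $B$ of a thin superconducting film with two interacting tracks, including the thermal creation of vortex–antivortex pairs. Chen and Jensen [1] obtained $B(H)$ for vortices of one sign on tracks too far apart to interact, where the partition function is a Selberg or Dyson integral. We place a second track at an arbitrary distance inside their circular one and let it hold any number of antivortices. The constitutive relation of this double track is Eq. (22) below. We also find the lower critical field, Eq. (21), and prove that there is a phase transition at which the polarizability jumps, Eq. (27).

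Let $2g$ be the exponent of the pair Boltzmann factor. The problem with one sign is now understood on smooth curves and arcs for all $g$ [2]. With two signs on one line the gas collapses for $g\ge 1/2$. For $g<1/2$, Fendley, Lesage and Saleur [3] expanded its partition function in Jack polynomials, and Šamaj [4] obtained the neutral pressure from a field-theoretic formula that rests on an assumed reflection relation [5]. Versions in which collapse is prevented, by putting the two signs on separate sublattices or lines, have to our knowledge been solved only at $2g=1,2$ or $4$ [6,7]. A conductor–insulator transition is expected at $g=1$ [6,8,9].

Ref. [4] closes by proposing the search for an integrable regularised gas. The double track is such a gas. Our first step is the expansion of Ref. [3], with a factor for the track separation inserted. What is new is its evaluation for large systems, at all $g$ and with a net vorticity.

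We write positions as complex numbers and measure lengths in units of the configuration-space length $l$ of Ref. [1]. The outer track holds $N$ vortices ($e_i=+1$) at the points $Rx_i$. The inner track holds $M$ antivortices ($e_i=-1$) at the points $qRy_j$. Here $|x_i|=|y_j|=1$ and $q=e^{-a/R}$, so for large $R$ the tracks are two rails a distance $a>0$ apart. The energy is

$$E=(N+M)E_c-E_1\sum_{i<j}e_ie_j\ln\frac{|r_i-r_j|}{\Lambda},\tag{1}$$

where $\Lambda$ is the effective penetration depth [10]. The partition function at net vorticity $Q=N-M\ge0$ is

$$Z_Q=\sum_{M\ge0}\frac{1}{(M+Q)!\,M!}\int\prod_i|dr_i|\;e^{-E/T}.\tag{2}$$

The factorials, which Ref. [1] omits, are needed once pairs can be created. We define

$$g=\frac{E_1}{2T},\qquad \zeta=\frac{2\pi\Lambda^{g}e^{-E_c/T}}{\Gamma(g)},\qquad \nu=\frac QR .\tag{3}$$

The induction is $B=Q\Phi_0/A$, where $A$ is the film area per double track. As in Ref. [1], the Gibbs free energy of a film of thickness $d$ is $-T\ln Z_Q-Q\Phi_0dH/4\pi$. The field $H_Q$ at which one more flux quantum enters is therefore given by

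$$\frac{\Phi_0d\,H_Q}{4\pi T}=\ln\frac{Z_Q}{Z_{Q+1}} .\tag{4}$$

Three physical assumptions are built into the model. We take $\Lambda>2R$, so that every pair interacts logarithmically. No vortex leaves the tracks. Each track admits one sign only, as it might if the pinning came from two oppositely magnetised overlay rings. We make no further approximation. The limit $R\to\infty$ is taken at fixed $g$, $a$ and $\zeta$, which is natural because $E_c$ contains the self-energy $\frac12E_1\ln\Lambda$.

To evaluate Eq. (2) we use two properties of the Jack polynomials $P_\mu$ with parameter $1/g$ (Ref. [11], Chap. VI, Sec. 10). The first is the Cauchy identity

$$\prod_{i,j}(1-qy_j\bar x_i)^{-g}=\sum_\mu q^{|\mu|}\,b_\mu\,P_\mu(y)\overline{P_\mu(x)},\tag{5}$$

where $\mu$ runs over partitions with at most $M$ parts. The second is that the $P_\mu$ in $n$ variables are orthogonal for the measure $\frac1{n!}\prod_{i<j}|x_i-x_j|^{2g}\prod_i d(\arg x_i)/2\pi$, with

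$$b_\mu\|P_\mu\|_n^2=\Gamma(g)^{-n}\prod_{i=1}^n\gamma\big(\mu_i+g(n-i)\big),\qquad \gamma(t)=\frac{\Gamma(t+g)}{\Gamma(t+1)} .\tag{6}$$

This is the usual product over the boxes of $\mu$, written row by row.

The interaction between the tracks is the squared modulus of Eq. (5). Put $t_j=\mu_j+g(M-j)$. Since $2\sum_{i<j}e_ie_j=Q^2-N-M$ and $2\sum_j t_j=2|\mu|+gM(M-1)$, we obtain

$$Z_Q=\Big(\frac R\Lambda\Big)^{gQ^2}\big(\zeta R^{1-g}\big)^Q\Big[\prod_{m=0}^{Q-1}\gamma(gm)\Big]\,\Xi_Q,\qquad \Xi_Q=\sum_{M\ge0}\sum_\mu\prod_{j=1}^Mw(t_j),\tag{7}$$

$$w(t)=\zeta^2R^{2-2g}\,q^{2t+1}\,\gamma(t)\,\gamma(t+gQ).\tag{8}$$

Setting $\Xi_Q=1$ returns Dyson's result for a single track.

The $t_j$ are the left ends of $M$ rods of length $g$, which tile the half line $t\ge0$ together with vacancies of unit length. A rod starting at $t$ has weight $w(t)$ and a vacancy has weight 1. Let $\Xi(t)$ be the same sum for tilings that start at a real point $t\ge0$, so that $\Xi_Q=\Xi(0)$. The first tile is either a vacancy or a rod, so

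$$\Xi(t)=\Xi(t+1)+w(t)\,\Xi(t+g),\qquad \Xi(\infty)=1 .\tag{9}$$

Because $w$ decays exponentially and the rods cannot overlap, the sums converge and may be differentiated term by term in $t$ and in real $Q\ge0$.

For a constant weight $u$, Eq. (9) would be solved by $e^{-\phi t}$. This defines a function $\phi(u)>0$ and a rod density $\rho(u)$:

$$e^{-\phi}+u\,e^{-g\phi}=1,\qquad \rho(u)=u\phi'(u)=\frac{1-e^{-\phi}}{e^{-\phi}+g(1-e^{-\phi})}\le\frac1g .\tag{10}$$

These are the equations of ideal exclusion statistics, known from the Calogero–Sutherland model and from partitions with minimal differences [12]. We set

$$u(k)=\zeta^2e^{-2ak}\big[k(k+g\nu)\big]^{g-1},\qquad p(\nu)=\int_0^\infty\phi(u(k))\,dk,\qquad n(\nu)=\int_0^\infty\rho(u(k))\,dk .\tag{11}$$

We now show that $Rp$ is the large-$R$ form of $\ln\Xi_Q$. Constants $C$ depend only on $g$, $\zeta$, $a$ and an upper bound for $\nu$. By Stirling's formula, $w(t)$ lies between two constant multiples of $e^{-2at/R}[(1+t)(1+t+gQ)/R^2]^{g-1}$, and

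$$\ln\frac{w(t)}{u(t/R)}=O\Big(\frac1t+\frac1R\Big),\qquad |(\ln w)'|\le\frac{C}{1+t}+\frac CR,\qquad |(\ln w)''|\le\frac{C}{(1+t)^2}.\tag{12}$$

Put $S(t)=\ln\Xi(t)$ and $G=\max(1,g)$. The derivative $S''$ is a variance plus the mean of the sum of $(\ln w)''$ over the rods. The rods start at least $g$ apart, so $S''(t)\ge-C/(1+t)$. Hence, for $0\le y\le G$,

$$yS'(t)-\frac{C}{1+t}\le S(t+y)-S(t)\le yS'(t+G)+\frac{C}{1+t}.\tag{13}$$

Divide Eq. (9) by $\Xi(t)$ and insert these bounds. The function $\sigma\mapsto\ln[e^{-\sigma}+w(t)e^{-g\sigma}]$ vanishes at $\sigma=\phi(w(t))$ and has slope at most $-\min(1,g)$. It follows that

$$-S'(t)\ge\phi(w(t))-\frac{C}{1+t},\qquad -S'(t+G)\le\phi(w(t))+\frac{C}{1+t}.\tag{14}$$

With Eq. (12) and $\rho\le1/g$ this gives

$$S'(t)=-\phi(u(t/R))+O(1/t+1/R),\qquad t\ge G .\tag{15}$$

We integrate Eq. (15) up to $t_*=(2/a)R\ln R$, which produces an error $O(\ln R)$. Beyond $t_*$ we have $w(t)\le Ce^{-at/R}$. Shrinking the rods to zero length increases this bound on their weights, so

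$$0\le S(t_*)\le-\sum_{m\ge0}\ln\big(1-Ce^{-a(t_*+m)/R}\big)=O(1/R).$$

The corresponding tail of $Rp$ is equally small.

Near the origin, a bounded number of iterations of Eq. (9) expresses $\Xi(0)$ through values of $\Xi$ on $[G,2G]$. The coefficients are positive and at most $R^C$, and the path made only of vacancies has coefficient 1. The interval $0<t<2G$ contributes $O(\ln R)$ to $Rp$. Altogether,

$$\ln\Xi_Q=R\,p(\nu)+O(\ln R),\tag{16}$$

uniformly for bounded $\nu\ge0$. Since $\ln\Xi_Q$ is convex in $\ln\zeta$, the mean number of antivortices is $Rn(\nu)+o(R)$.

We shall also need the statistics of the tiles. Read from left to right, they form a Markov chain. The tile starting at $t$ is a vacancy with probability $v(t)=\Xi(t+1)/\Xi(t)$, and a rod with probability $r(t)=w(t)\Xi(t+g)/\Xi(t)$. Eq. (14) gives $S'\le C$, so $\Xi$ grows by at most a constant factor over a bounded distance. This and Eq. (15) yield

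$$r(t)\le Cw(t),\qquad v(t)\le \frac{C}{w(t)}\ \ (g<1),\qquad v(t)=e^{-\phi(w(t))}+O\Big(\frac1t+\frac1R\Big)\ \ (t\ge G).\tag{17}$$

Assign a factor $e^{b(t)}\ge1$ to a rod and 1 to a vacancy. If each factor is divided by its conditional mean, the running product is a martingale. Therefore

$$\ln\Big\langle\exp\sum_{\rm rods}b(t)\Big\rangle\le\sup_{\rm tilings}\ \sum_{\rm tiles}r(t)\big(e^{b(t)}-1\big),\tag{18}$$

and likewise for vacancies with $v$ in place of $r$.

The lower critical field is $H_{c_1}=H_0$. By Eq. (7),

$$\frac{Z_1}{Z_0}=\Big(\frac R\Lambda\Big)^g\zeta R^{1-g}\,\Gamma(g)\,\langle e^X\rangle,\qquad X=\sum_{\rm rods}f(t),\qquad f(t)=\ln\frac{\gamma(t+g)}{\gamma(t)},\tag{19}$$

where the average is taken at $Q=0$. The function $f$ has the sign of $g-1$, and $f(t)=g(g-1)/t+O(t^{-2})$. Fix a small $\eta>0$ and split $X=X_<+X_>$ according to whether the rod starts before $\eta R$ or not.

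For a tile starting in $[\eta R,KR]$, let $\xi$ be the indicator of a rod minus $\rho(w(t))$ times the length of the tile. By Eqs. (10) and (17), its conditional mean is $O(1/R)$. There are $O(R)$ such tiles and $f=O(1/R)$ on them, so $\sum f\xi\to0$ in mean square. The remaining sum, of $f\rho$ times the length, is a Riemann sum. Rods beyond $KR$ contribute $O(e^{-aK})$ on average. Thus $X_>$ converges in probability to

$$x_\eta=g(g-1)\int_\eta^\infty\frac{\rho(u(k))}{k}\,dk=ga\int_\eta^\infty\rho(u(k))\,dk-\frac g2\,\phi(u(\eta)).\tag{20}$$

The second form follows by integrating $d\phi/dk=2\rho\,[(g-1)/k-a]$.

For $g>1$, Eqs. (17) and (18) give $\langle X_<\rangle\le C\eta^{2g-2}$ and $\langle e^{2X}\rangle\le C$. Also $x_\eta\to ga\,n(0)$ as $\eta\to0$. Hence $\langle e^X\rangle\to e^{ga\,n(0)}$.

For $g<1$, let $t_\eta$ be the first tile boundary at or beyond $\eta R$. Telescoping $\gamma$ along the tiling gives

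$$\Gamma(g)\,e^{X_<}=\gamma(t_\eta)\,V,\qquad V=\prod_{{\rm vacancies},\ t<\eta R}\frac{t+1}{t+g}\ge1 .$$

Eqs. (17) and (18) give $\langle V^2\rangle\le\exp(C\eta^{2-2g})$, and $e^{X_>}\le1$. So every limit point of $(\Lambda/R)^gZ_1/Z_0$ lies between $\zeta\eta^{g-1}e^{x_\eta}$ and that number times $\exp(C\eta^{2-2g})$. Since $g\phi(u)-\ln u\to0$ for large $u$, Eq. (20) shows that both bounds tend to $e^{ga\,n(0)}$ as $\eta\to0$.

For $g=1$ we have $X=0$. The result is

$$\boxed{\ \frac{\Phi_0d\,H_{c_1}}{4\pi}=\begin{cases}E_c-T\ln(2\pi R)-\tfrac12E_1a\,n(0)+o(1),&g>1,\\[2pt] E_c-T\ln(2\pi R),&g=1,\\[2pt] \tfrac12E_1\ln(\Lambda/R)-\tfrac12E_1a\,n(0)+o(1),&g<1.\end{cases}\ }\tag{21}$$

At low temperature this is the expression of Ref. [1], shifted by the potential of the layer of pairs. At high temperature the core energy and the positional entropy are screened away, and $E_c$ enters only through the pair density.

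The constitutive relation requires the ratio $\Xi_{Q+1}/\Xi_Q$ for $Q$ of order $R$. The argument that bounded $S''$ also gives $\partial_Q^2\ln\Xi_Q\ge-C/Q$. So $F(\nu)=R^{-1}\ln\Xi_{\nu R}$ satisfies $F''\ge-C/\nu$, and $F=p+O(R^{-1}\ln R)$ by Eq. (16). The function $p$ is twice continuously differentiable for $\nu>0$, because $\partial_\nu\ln u=g(g-1)/(k+g\nu)$ is bounded and $|u\rho'(u)|\le C\rho$.

We bound $F'$ above and below by the forward and backward difference quotients with step $(R^{-1}\ln R)^{1/2}$. This gives $F'=p'+O((R^{-1}\ln R)^{1/2})$, and the same estimate follows for $\ln(\Xi_{Q+1}/\Xi_Q)$. Eqs. (4) and (7) now yield

$$\boxed{\ \begin{aligned}\frac{\Phi_0d\,H}{4\pi T}={}&g(2Q+1)\ln\frac\Lambda R+(1-g)\ln(g\nu)-\ln\zeta\\&+g(1-g)\int_0^\infty\frac{\rho(u(k))}{k+g\nu}\,dk+O\Big(\sqrt{\frac{\ln R}{R}}\Big),\end{aligned}\ }\tag{22}$$

with $Q=\nu R=BA/\Phi_0$. This holds for all $g,\zeta,a>0$, uniformly for $\nu$ in compact subsets of $(0,\infty)$.

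Consecutive values of the right-hand side differ by $2g\ln(\Lambda/R)+o(1)>0$, so the relation can be inverted to give $B(H)$. The first line is the single-track law, and the integral contains the pairs to all orders in $\zeta$. At high field the integral is $O(\nu^{-1}\ln\nu)$, and the permeability takes the form found in Ref. [1], $\Phi_0^2d/[4\pi AE_1\ln(\Lambda/R)]$.

Eq. (21) points to a transition at $g=1$. To determine its order we study the neutral pressure. Using $e^{-\phi}$ as integration variable, we find for $0<{\rm Re}\,s<1$

$$\int_0^\infty\phi(u)\,u^{-s-1}du=\frac{\Gamma(gs)\,\Gamma(1-s)}{s\,\Gamma(1+\epsilon s)},\qquad \epsilon=g-1 .$$

We insert the inverse transform in Eq. (11), integrate over $k$ and apply the duplication formula:

$$p(0)=\frac{1}{4\pi^{3/2}ia}\int_{\frac12-i\infty}^{\frac12+i\infty}K(s)\,ds,\qquad K(s)=\frac{\zeta^{2s}(as)^{-2\epsilon s}}{s^2}\,\Gamma(1-s)\,\Gamma(gs)\,\Gamma(\tfrac12+\epsilon s).\tag{23}$$

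Two checks are immediate. For $g>1/2$ the pole at $s=1$ gives $\zeta^2\Gamma(2g-1)(2a)^{1-2g}$, which is the direct integral for one pair. For $g<1/2$ and $a\to0$ only the pole at $s=1/(2-2g)$ survives, giving

$$\pi^{-1/2}\,\Gamma\Big(\frac{g}{2-2g}\Big)\,\Gamma\Big(\frac{1-2g}{2-2g}\Big)\,\zeta^{1/(1-g)} .$$

After division by $2\pi$ this is Eq. (3.6) of Ref. [4].

In Stirling's formula for $K$ the terms $s\ln|s|$ cancel. Near any real $g\ne1$ and $\zeta>0$, the integrand therefore decays exponentially along the contour, uniformly in a complex neighbourhood of these values. Hence $p(0)$ is analytic in $(g,\zeta)$ for $g\neq1$. In particular, the double track shows neither the intermediate transitions at $g=1-1/(2m)$ conjectured for the log-gas in Ref. [4] nor the liquid–gas transition considered in Ref. [8].

Near $g=1$, let $\zeta$ be any positive analytic function of $g$. Take $\epsilon$ small and complex, $|s|\ge1$, and $\arg s$ within a small angle $\delta$ of $\pm\pi/2$. We use

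$$\Gamma(1-s)\Gamma(gs)=\frac{\pi}{\sin\pi s}\,e^{\epsilon s\ln s+O(|\epsilon s|)},\qquad \ln|\Gamma(\tfrac12+x)|={\rm Re}\,x\,\ln|x|+O(1+|x|).$$

The second formula holds at a fixed distance from the poles, and also for the residues at the poles. Then

$$\ln|s^2K(s)|=-\pi|{\rm Im}\,s|+2\,{\rm Re}\,s\,\ln|\zeta|+O\big(1+|s\,\epsilon\ln|\epsilon||\big),\tag{24}$$

and the same estimate holds for $\epsilon s^2\,{\rm Res}\,K$ at the poles $s_m=-(m+\frac12)/\epsilon$. For small $\delta$ and $\epsilon$ the right-hand side is at most $C-2|s|$. On the contour of Eq. (23), derivatives in real $g$ bring down only factors of polynomial growth. So $p(0)$ is infinitely differentiable at $g=1$.

It is not analytic there. Bend the upper half of the contour onto the ray $\arg s=\pi/2-\delta$ or $\pi/2+\delta$, and call the integrals $I_-$ and $I_+$. For small real $\epsilon$ both equal the original integral. By Eq. (24), $I_-$ is analytic for $-\delta/2<\arg\epsilon<\pi/2+\delta/2$, and $I_+$ is analytic for $\pi/2-\delta/2<\arg\epsilon<\pi+\delta/2$.

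If $p(0)$ were analytic at $\epsilon=0$, the two would agree at $\epsilon=i\tau$ for small $\tau>0$. But their difference is $\pm2\pi i$ times the sum of the residues at $s_m=i(m+\frac12)/\tau$. These have modulus $\tau^{-1}|s_m|^{-2}e^{-(\pi+o(1))|s_m|}$ as $\tau\to0$, uniformly in $m$. The term $m=0$ dominates, so the difference does not vanish. The transition is thus of infinite order and occurs at $T=E_1/2$, whatever the fugacity and the separation.

The two phases differ in their response to a uniform sheet current, which exerts opposite forces $\pm\mathcal F$ on the two species. At $Q=0$ the induced value of $D=\sum_ie_ir_i$ is $\mathcal F\langle|D|^2\rangle/2T$ to first order. A perfectly screening ring would give $\mathcal FR^2/E_1$. The ratio of the two is the reduced polarizability $\kappa=g\langle|D|^2\rangle/R^2$.

To compute it, extend $P_\mu$ to all weakly decreasing integer sequences by multiplying with powers of $x_1\cdots x_M$. For $\tilde P_\mu=P_\mu/P_\mu(1,\dots,1)$, the Pieri rule [11] and its complex conjugate read

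$$\Big(\sum_ix_i^{\pm1}\Big)\tilde P_\mu=\sum_j\Big(\prod_{i\ne j}\frac{t_j-t_i\pm g}{t_j-t_i}\Big)\tilde P_{\mu\pm\delta_j},\tag{25}$$

where $\delta_j$ is the $j$-th unit vector and only weakly decreasing sequences occur. The two operators are adjoint. So in the orthonormal basis $\hat P_\mu$, the squared matrix element of $\sum_i x_i$ from $\mu-\delta_j$ to $\mu$ is the product of the two coefficients:

$$\omega_j=\prod_{i\ne j}\Big[1+\frac{g(1-g)}{(t_j-t_i)(t_j-t_i-1)}\Big].$$

Write Eq. (5) as $\sum_\mu F_\mu\hat P_\mu(y)\overline{\hat P_\mu(x)}$. By Eq. (6), $F_\mu=\Gamma(g)^{-M}q^{|\mu|}\prod_j\gamma(t_j)$ for partitions, and $F_\mu=0$ otherwise. Multiply by $D/R=\sum_ix_i-q\sum_jy_j$. The coefficient of $\hat P_\mu(y)\overline{\hat P_{\mu-\delta_j}(x)}$ then has modulus $|F_\mu-qF_{\mu-\delta_j}|\,\omega_j^{1/2}$. Since $\gamma(t-1)/\gamma(t)=t/(t+g-1)$, orthogonality gives the exact formula

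$$\kappa=g\Big\langle{\sum_j}'c(t_j)^2\,\omega_j\Big\rangle,\qquad c(0)=1,\qquad c(t)=\frac{g-1}{t+g-1}\quad(t\ge1).\tag{26}$$

The primed sum runs over rods that start at the origin or follow a vacancy.

For such a rod, the denominator in $\omega_j$ is at least $gm(gm+1)$, where $m=|i-j|$. Hence $\omega_j\le C$. The sum in Eq. (26) is therefore bounded, and rods beyond $t=J$ contribute $O(1/J)$.

For $g>1$, Eq. (17) shows that the probability of any rod in $[0,J]$ tends to zero, so $\kappa\to0$. For $g<1$ it shows that the first $J$ tiles are all rods with probability tending to one. Among them only the rod at the origin contributes, and for this rod

$$\omega=\big[1+O(1/J)\big]\prod_{m=1}^{J-1}\frac{(gm+1-g)(m+1)}{(gm+1)\,m}=\frac1g+O(1/J).$$

For $g=1$, Eq. (26) reduces to $\kappa=r(0)=\zeta^2q/(1+\zeta^2q)$. Thus

$$\boxed{\ \lim_{R\to\infty}\kappa=\begin{cases}1,&T>E_1/2,\\ \zeta^2/(1+\zeta^2),&T=E_1/2,\\ 0,&T<E_1/2.\end{cases}\ }\tag{27}$$

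The quantity $1-\kappa$ is the counterpart of the mobility at the lowest Matsubara frequency in the Schmid problem. A jump with a non-universal value on the critical line is predicted there and has been seen in simulations [9]. For the double track it is now an exact result.

We have obtained the constitutive relation of two interacting tracks with pair creation, at all temperatures and with a controlled error. The same solution gives the lower critical field and locates the unbinding transition. The charge correlations at finite wavelength remain open, as does the case of tracks that both admit both signs.

**References**

[1] Y. Chen and H. J. Jensen, *Vortices on "rail road track": a possible realization of random matrix ensemble*, arXiv preprint (May 1994).

[2] P. Wiegmann and A. Zabrodin, J. Phys. A **55**, 165202 (2022); K. Courteaut and K. Johansson, arXiv:2304.09726; K. Courteaut, K. Johansson and F. Viklund, *Planar Coulomb gas on a Jordan arc at any temperature*, preprint (2025).

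[3] P. Fendley, F. Lesage and H. Saleur, J. Stat. Phys. **79**, 799 (1995), hep-th/9409176.

[4] L. Šamaj, *Thermodynamic properties of the one-dimensional two-component log-gas*, cond-mat/0102332.

[5] V. Fateev, S. Lukyanov, A. B. Zamolodchikov and Al. B. Zamolodchikov, Phys. Lett. B **406**, 83 (1997).

[6] P. J. Forrester, J. Stat. Phys. **51**, 457 (1988); **54**, 57 (1989); **60**, 203 (1990).

[7] M. Gaudin, J. Phys. (Paris) **46**, 1027 (1985); F. Cornu and B. Jancovici, J. Stat. Phys. **49**, 33 (1987).

[8] A. Alastuey and P. J. Forrester, J. Stat. Phys. **81**, 579 (1995).

[9] A. Schmid, Phys. Rev. Lett. **51**, 1506 (1983); S. Bulgadaev, JETP Lett. **39**, 315 (1984); N. Paris, O. Bouverot-Dupuis and C. Mora, arXiv:2611.14637.

[10] J. Pearl, Appl. Phys. Lett. **5**, 65 (1964).

[11] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), Chap. VI, Secs. 6 and 10; R. P. Stanley, Adv. Math. **77**, 76 (1989).

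[12] B. Sutherland, J. Math. Phys. **12**, 251 (1971); F. D. M. Haldane, Phys. Rev. Lett. **67**, 937 (1991); Y.-S. Wu, Phys. Rev. Lett. **73**, 922 (1994); A. Comtet, S. N. Majumdar and S. Ouvry, arXiv:0705.2640.
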